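# The complex Tribonacci spectrum from one circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hejda and Pelantová determined the minimal distance and the covering radius of the complex Tribonacci spectrum for every digit bound. Their proof uses a computer classification of Voronoi cells. We give a short, self-contained proof by hand. In an appendix, independent of this proof, we show that their general criterion against relative density needs an additional hypothesis.

## 1. Introduction

For $\gamma\in\mathbb C$ and an integer $m\ge1$, let

$$X^m(\gamma)=\Big\{\sum_{j=0}^n a_j\gamma^j:\ n\ge0,\ a_j\in\{0,1,\dots,m\}\Big\}.$$

For $X\subset\mathbb C$, put

$$\ell(X)=\inf\{|a-b|: a,b\in X,\ a\ne b\},\qquad L(X)=2\sup_{\zeta\in\mathbb C}\operatorname{dist}(\zeta,X).$$

Thus $L(X)$ is the infimum of those $D$ for which every closed disc of diameter $D$ meets $X$. We prove the main theorem of [HP].

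**Theorem** (Hejda–Pelantová [HP, Theorem 1.2]). *Let $\gamma$ be a non-real root and $t$ the real root of $P(Y)=Y^3+Y^2+Y-1$. Let $m\ge1$, and let $k$ be the greatest integer with $m\ge(1-t)t^{-k}$. Then*

$$\ell(X^m(\gamma))=|\gamma|^{-k},\qquad L(X^m(\gamma))=2\sqrt{\frac{1-t^2}{3-t^2}}\;|\gamma|^{3-k}.$$

**Previous work.** Spectra of real numbers were introduced by Erdős, Joó and Komornik [EJK], and complex bases by Zaïmi [Z]. Later work on complex spectra includes [FP] and [HMV]. The only proof of the Theorem that I know is the original one.

That proof first identifies $X^m(\gamma)$ with a cut-and-project set, using the finiteness property (F) of $\beta$-expansions [FS, A]. It then bounds the size of the Voronoi cells, describes how local patches depend on the point and on the window, and derives two algorithms. These are run in Sage on 30 windows. The formulas are read from the resulting table of 14 cells.

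**What is new.** The proof below uses no computer, Voronoi cells or enumeration of patches. It quotes no result on $\beta$-expansions. After rescaling, $L$ is the diameter of the circle through

$$-1,\quad 0,\quad \gamma^2,\quad \gamma+\gamma^2.$$

Three ways of writing the equation of this circle show that it bounds an empty disc. The quadratic part of one of them gives the minimal distance. For the upper bound on $L$, we cover the plane by three kinds of triangle. Two can be inscribed in this circle, and the third is a smaller copy of one of those two. The full list of Voronoi cells in [HP] is not needed, and we do not recover it.

**Borrowed ideas.** The reduction to a cut-and-project set and the rescaling come from [HP]. The first part of Lemma 1 is a known consequence of [FS]. We prove it by the trick of writing $2$ as a sum of two distinct units, as in [B]. Identity (5) is in the style of Selling's formula for ternary forms (see [CS]). Lemma 3 is closely related to the best approximation property of the Tribonacci numbers [CHM]. The parallelograms in Lemma 4 are the faces of the classical stepped surface (see [IO]).

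## 2. Notation and digits

The polynomial $P$ is irreducible, and $\frac12<t<1$. Put $\beta=1/t$. From $P(t)=0$ and Vieta's formulas,

$$\beta=1+t+t^2,\qquad \beta^2=\beta+1+t,\qquad |\gamma|^2=\beta,\qquad \gamma+\bar\gamma=-1-t. \tag{1}$$

Consequently

$$\gamma^2+\bar\gamma^2=-1-t^2,\qquad |1+\gamma|^2=\beta-t,\qquad 4(\operatorname{Im}\gamma)^2=3\beta-t>4. \tag{2}$$

Define two linear maps on $\mathbb R^3$:

$$\pi(x,y,w)=x+y\gamma+w\gamma^2,\qquad h(x,y,w)=x+yt+wt^2.$$

By (1), the kernel of $\pi$ is spanned by the positive vector $v=(\beta,1+t,1)$. Since $h(v)>0$, the map $(\pi,h):\mathbb R^3\to\mathbb C\times\mathbb R$ is an isomorphism.

Each $z\in\mathbb Z[\gamma]$ equals $\pi(x,y,w)$ for unique integers $x,y,w$, its *coordinates*. Its real conjugate is $z'=h(x,y,w)$, and $z\mapsto z'$ is an injective ring homomorphism. Let

$$\Sigma(c)=\{z\in\mathbb Z[\gamma]:0\le z'<c\}.$$

Since $\gamma$ is a unit,

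$$\gamma^j\,\Sigma(c)=\Sigma(t^jc)\qquad(j\in\mathbb Z). \tag{3}$$

**Lemma 1.** $X^m(\gamma)=\Sigma\big(m/(1-t)\big)$.

*Proof.* We first show that every $z\in\mathbb Z[\gamma]$ with $z'>0$ is a sum of distinct powers $\gamma^j$, $j\in\mathbb Z$.

Let $u_n$ be the coordinate vector of $\gamma^{-n}z$. Then

$$(\pi,h)(t^nu_n)=\big((t/\gamma)^nz,\ z'\big)\longrightarrow(0,z'),$$

so $t^nu_n$ tends to a positive multiple of $v$. Hence $u_n$ is positive for large $n$. So $z$ is a sum of powers of $\gamma$, say $N$ of them, with repetitions allowed.

There are only finitely many ways to write $z'$ as a sum of $N$ powers of $t$: the largest term lies in $[z'/N,z']$, and we may induct on $N$. So we can choose an $N$-term representation of $z$ with the greatest sum of exponents. Since $(Y-1)P(Y)=Y^4-2Y+1$, we have

$$\gamma^j+\gamma^j=\gamma^{j-1}+\gamma^{j+3}.$$

A repeated exponent would let us increase the sum of exponents by $2$. Hence the exponents are distinct.

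Now let $0\le z'<m/(1-t)$. Take the greatest $n\ge0$ with $m\sum_{j=0}^{n-1}t^j\le z'$. Then

$$z=m\sum_{j=0}^{n-1}\gamma^j+\gamma^n(a+r)\qquad\text{with } a\in\{0,\dots,m-1\},\quad r\in\Sigma(1).$$

The number $r$ is a possibly empty sum of distinct powers of $\gamma$. The exponents are positive because $r'<1$. Thus $z\in X^m(\gamma)$. The opposite inclusion follows by summing the geometric series. ∎

## 3. The circle

Let $z=\pi(x,y,w)$. By (1) and (2),

$$|z|^2=x^2+\beta y^2+\beta^2w^2-(1+t)xy-(1+t^2)xw-(1+\beta)yw. \tag{4}$$

Introduce five linear forms $n_i$ and five positive weights $p_i$:

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $n_i$ | $-x$ | $w-x$ | $y$ | $w-y$ | $w$ |
| $p_i$ | $1-t^2$ | $1+t^2$ | $\beta-1$ | $\beta+1$ | $1+3t$ |

By (1), $p_2+p_4+p_5=2\beta^2$. Comparing coefficients gives

$$|z|^2=\tfrac12\sum p_in_i^2-(1+t)xy,\qquad x+y-\beta^2w=-\tfrac12\sum p_in_i. \tag{5}$$

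The linear form $x+y-\beta^2w$ vanishes at $v$. It therefore depends only on $z$, and equals $-2\operatorname{Re}(\bar z_0z)$ for some $z_0\in\mathbb C$. Put $R=|z_0|$ and $f(z)=|z-z_0|^2-R^2$. Then

$$f(z)=|z|^2+x+y-\beta^2w, \tag{6}$$

$$f(z)=|z-\gamma^2|^2-t^2x-\beta y+\beta^2(w-1), \tag{7}$$

$$f(z)=\tfrac12\sum p_i\,n_i(n_i-1)-(1+t)xy. \tag{8}$$

Here (6) is the definition. Formula (7) follows by comparing (4) at $w$ and at $w-1$, and (8) follows from (5).

By (8), $f$ vanishes at $-1$, $0$, $\gamma^2$ and $\gamma+\gamma^2$, since at these points $xy=0$ and every $n_i$ is $0$ or $1$. So $R$ is the circumradius of both triangles

$$T_1=(-1,\,0,\,\gamma^2),\qquad T_2=(0,\,\gamma^2,\,\gamma+\gamma^2).$$

The triangle $\gamma^{-1}T_2=(0,\gamma,1+\gamma)$ has sides $|\gamma|$, $1$, $|1+\gamma|$ and area $\frac12|\operatorname{Im}\gamma|$. A circumradius is the product of the sides divided by four times the area. Hence, by (2),

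$$R=\frac{|\gamma|^2\,|1+\gamma|}{2|\operatorname{Im}\gamma|}=|\gamma|^2\sqrt{\frac{\beta-t}{3\beta-t}}=|\gamma|^2\sqrt{\frac{1-t^2}{3-t^2}}. \tag{9}$$

**Lemma 2** (empty disc). *If $z\in\mathbb Z[\gamma]$ and $-1-t<z'<\beta$, then $|z-z_0|\ge R$.*

*Proof.* We show that $f(z)\ge0$.

- If $x,y\ge1$, then $z'<1+t+t^2$ forces $w\le0$. Every term of (6) is nonnegative.
- If $x,y\le-1$, then $z'>-1-t$ forces $w\ge1$. Every term of (7) is nonnegative.
- Otherwise $xy\le0$. Every term of (8) is nonnegative, because the $n_i$ are integers. ∎

**Lemma 3** (separation). *If $z\in\mathbb Z[\gamma]$ is nonzero and $|z'|<\beta$, then $|z|\ge1$.*

*Proof.* Suppose $xy\le0$. If $w\ne0$, then (5) gives $|z|^2\ge p_5/2>1$. If $w=0$, then (4) gives $|z|^2\ge x^2+\beta y^2\ge1$.

Suppose $xy>0$. Replacing $z$ by $-z$ if necessary, we have $x,y\ge1$, and so $w\le0$ as before. By (1) and (2),

$$|z|\ge|\operatorname{Im}z|=\big(y-(1+t)w\big)\,|\operatorname{Im}\gamma|>1.\qquad∎$$

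**Lemma 4** (covering). *Every $\zeta\in\mathbb C$ is within distance $R$ of a point of $\Sigma(\beta)$.*

*Proof.* Let $e_0,e_1,e_2$ be the standard basis of $\mathbb R^3$, so that $\pi(e_i)=\gamma^i$ and $h(e_i)=t^i$.

The line $\pi^{-1}(\zeta)$ has the positive direction $v$. It therefore runs through a chain of closed cubes $u+[0,1]^3$, $u\in\mathbb Z^3$, in which each step adds some $e_i$ to $u$. The line meets the common face of any two consecutive cubes. (If several coordinates reach integers at once, take those steps one at a time.)

Along the chain, $h(u)$ increases from $-\infty$ to $+\infty$. Consider the step $u-e_i\to u$ at which it becomes nonnegative, so that $0\le h(u)<t^i$. The common face at this step is

$$u+[0,1]e_j+[0,1]e_l,\qquad\{i,j,l\}=\{0,1,2\}.$$

On this face $0\le h<t^i+t^j+t^l=\beta$. Applying $\pi$, we see that $\zeta$ lies in a parallelogram with sides $\gamma^j,\gamma^l$ and with all vertices in $\Sigma(\beta)$.

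Cut this parallelogram along the diagonal $\gamma^j+\gamma^l$. For $\{j,l\}=\{0,2\}$, $\{1,2\}$, $\{0,1\}$, both halves are congruent to $T_1$, $T_2$, $\gamma^{-1}T_2$ respectively. So $\zeta$ lies in a triangle with vertices $a_1,a_2,a_3\in\Sigma(\beta)$ and circumradius $\rho\le R$.

Write $\zeta=\sum\lambda_sa_s$ as a convex combination, and let $o$ be the circumcentre. Then

$$\sum\lambda_s|a_s-\zeta|^2=\rho^2-|\zeta-o|^2\le R^2,$$

so some $a_s$ is within $R$ of $\zeta$. ∎

## 4. Proof of the Theorem

By the definition of $k$, we have $\beta^k\le m/(1-t)<\beta^{k+1}$. The first inequality is strict, since taking norms in $m=(1-t)\beta^k$ would give $m^3=P(1)=2$. By Lemma 1 and (3),

$$X^m(\gamma)=\gamma^{1-k}\,\Sigma(c)\qquad\text{for some } c \text{ with }\beta<c<\beta^2.$$

In view of (9), it remains to show that $\ell(\Sigma(c))=|\gamma|^{-1}$ and $L(\Sigma(c))=2R$.

Let $d$ be a difference of two distinct points of $\Sigma(c)$. Then $|(\gamma d)'|<tc<\beta$, so $|d|\ge|\gamma|^{-1}$ by Lemma 3. Equality holds for the points $0$ and $\gamma^{-1}$, which lie in $\Sigma(c)$ because $c>\beta$.

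Since $\Sigma(c)\supset\Sigma(\beta)$, Lemma 4 gives $L(\Sigma(c))\le2R$. For the reverse inequality, choose $n$ with $t^n<\beta^2-c$, and put $s=\gamma^n-1-\gamma$. Every $z\in\Sigma(c)$ satisfies

$$-1-t<(z+s)'<\beta^2-1-t=\beta.$$

By Lemma 2, the point $z_0-s$ has distance at least $R$ from $\Sigma(c)$. Hence $L(\Sigma(c))\ge2R$. ∎

## Appendix. General bases

Nothing above depends on this appendix. The introduction of [HP] contains one other theorem, Theorem 1.1, about an arbitrary non-real $\alpha$ with $|\alpha|>1$. Writing $X=X^m(\alpha)$, it states:

1. If $m+1<|\alpha|^2$, then $X$ is not relatively dense, that is, $L(X)=\infty$.
2. (Zaïmi [Z].) If $m+1>|\alpha|^2$ and $\alpha$ is transcendental, then $\ell(X)=0$.

Both rest on counting. Put $M=m/(|\alpha|-1)$. For statement 2, the $(m+1)^n$ sums $\sum_{j<n}a_j\alpha^j$ are distinct and lie in a disc of radius $M|\alpha|^n$. Comparing areas gives $\ell(X)=0$.

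For statement 1, each $z\in X$ with $|z|\le|\alpha|^n$ has the form $\sum_{j<n}a_j\alpha^j+\alpha^ny$, with $y\in X$ and $|y|\le1+M$. **If bounded subsets of $X$ are finite**, there are only $O((m+1)^n)=o(|\alpha|^{2n})$ such $z$, and so $L(X)=\infty$.

This finiteness holds for complex Pisot numbers [Z], which are the focus of [HP]. The counting argument in [HP] assumes it tacitly, and it cannot be omitted.

**Proposition.** *There is a non-real $\alpha$ with $|\alpha|^2>4$ such that $X^3(\alpha)$ is dense in $\mathbb C$.*

*Proof.* Let $G=\{z\in\mathbb C\setminus\mathbb R:|z|>2\}$.

*A root in $G$.* The polynomial $Q_1=Y^4+3Y^3+3Y^2+3$ is positive on $\mathbb R$. Its roots form two conjugate pairs, with moduli $r_1\ge r_2$ and $r_1r_2=\sqrt3$. By Newton's identities, the first five power sums of the roots are $-3,3,0,-21,72$. If $r_1\le2$, then

$$72\le2(r_1^5+r_2^5)\le2\big(2^5+(\sqrt3/2)^5\big)<66,$$

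which is false. So there is a closed disc $D_1\subset G$ centred at a root of $Q_1$.

*Choice of $\alpha$.* Suppose that $Q_n\neq0$ has coefficients in $\{0,1,2,3\}$, and that $D_n\subset G$ is a closed disc centred at a root of $Q_n$. As $N\to\infty$, the function $Q_n+Y^{-N}$ tends to $Q_n$ uniformly on $D_n$. By Hurwitz's theorem, for large $N$ the polynomial $Q_{n+1}=Y^NQ_n+1$ has a root in the interior of $D_n$. At this root $0<|Q_n|<2^{-N}<1/n$.

Choose a closed disc $D_{n+1}\subset D_n$, centred at this root, on which $0<|Q_n|<1/n$. Continue inductively and take $\alpha\in\bigcap D_n$. The numbers $\varepsilon_n=Q_n(\alpha)$ are nonzero, lie in $X=X^3(\alpha)$, and tend to $0$.

*Density.* Choose integers $j_n\to\infty$ with $1\le|\alpha^{j_n}\varepsilon_n|<|\alpha|$. Along a subsequence, $\alpha^{j_n}\varepsilon_n\to b\ne0$. For $x\in X$ and $i\in\mathbb Z$, concatenating digits gives $x+\alpha^{i+j_n}\varepsilon_n\in X$ for large $n$. Hence the closure of $X$ is stable under adding $\alpha^ib$. It therefore contains $bS$, where $S$ is the additive semigroup generated by $0$ and all $\alpha^i$, $i\in\mathbb Z$.

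The powers of a non-real number lie in no closed half-plane bounded by a line through $0$. So finitely many of them generate $\mathbb C$ as a convex cone. Rounding the coefficients down shows that $L(S)<\infty$. Since $\alpha S=S$, we have $L(S)=|\alpha|L(S)$, and so $L(S)=0$. Thus $S$ is dense, and so is $X$. ∎
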